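# Countability of hyperbolic measures of maximal relative entropy, without symbolic dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro and Froyland proved that a $C^{1+\alpha}$ skew product over a transitive Anosov diffeomorphism has at most countably many ergodic hyperbolic measures of maximal entropy relative to a fully supported ergodic measure on the base. We give a short proof that uses no coding. It consists of one application of the contraction principle and two estimates of a single conditional entropy. The proof works over any ergodic base.

## 1. Introduction

Let $M$ be a compact Riemannian manifold without boundary, and let
$$\Theta(\omega,x)=(\theta\omega,T_\omega x)$$
be an invertible skew product on $X=\Omega\times M$. Fix an ergodic $\theta$-invariant probability $\mathbb P$. Let $\mathcal M$ be the set of $\Theta$-invariant probabilities that project to $\mathbb P$.

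For $\mu\in\mathcal M$, let $h(\mu)$ be its entropy relative to the base. By the Abramov–Rokhlin formula, $h(\mu)=h_\mu(\Theta)-h_{\mathbb P}(\theta)$ whenever $h_{\mathbb P}(\theta)<\infty$. Call $\mu$ *maximal* if $h(\mu)$ equals $h^*:=\sup_{\nu\in\mathcal M}h(\nu)$.

**Theorem A** (Castro–Froyland [CF]). *Let $\Omega$ be a compact manifold, $\Theta$ a $C^{1+\alpha}$ diffeomorphism, $\theta$ a transitive Anosov diffeomorphism, and $\mathbb P$ fully supported. Then there are at most countably many hyperbolic ergodic maximal measures.*

### Previous results

For a single diffeomorphism, countability is due to Sarig [S] for surfaces with positive entropy, and to Ben Ovadia [BO] for hyperbolic measures in any dimension. Both construct a countable Markov partition. For factors of shifts of finite type, Petersen, Quas and Shin [PQS] proved that there are finitely many ergodic measures of maximal relative entropy.

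The only proof of Theorem A that I know of is the one in [CF]. It starts from the Sarig–Ben Ovadia coding, in the form given by Buzzi, Crovisier and Sarig [BCS]. It refines that coding by a Markov partition of the base, and then extends [PQS] to countable alphabets.

Uniqueness or finiteness results have since been obtained for random automorphisms of complex surfaces [C] and for skew products driven by $\mathbb R^k$-actions [DQ]. Lin and Tian [LT] proved that a transitive $C^{1+\alpha}$ surface diffeomorphism with positive entropy has at most one measure of maximal entropy. None of these results contains Theorem A.

### What is new

The proof below uses no Markov partition, stable manifold or homoclinic class, and no result from the papers above. Its inputs are Oseledets' theorem and textbook ergodic theory.

It also proves more. Call $\mu\in\mathcal M$ *fibre-hyperbolic* if the cocycle $D_xT_\omega$ has no zero Lyapunov exponent at $\mu$-almost every point.

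**Theorem 1.** *Let $\theta$ be a Borel automorphism of a standard Borel space $\Omega$, with an ergodic invariant probability $\mathbb P$. Let $0<\alpha\le1$. Let the $T_\omega$ be diffeomorphisms of $M$ such that $(\omega,x)\mapsto T_\omega x$ is Borel and*
$$\sup_\omega\big(\|T_\omega\|_{C^{1+\alpha}}+\|DT_\omega^{-1}\|_\infty\big)<\infty .$$
*Then there are at most countably many fibre-hyperbolic ergodic maximal measures.*

Theorem A is a special case. There the uniform bounds follow from compactness. The vertical bundle is $D\Theta$-invariant, so the fibre exponents are among the exponents of $\Theta$, and hyperbolic measures are fibre-hyperbolic.

Taking $\Omega$ to be a point gives the countability theorems of Sarig and Ben Ovadia, though not their codings. Section 5 also treats surface fibres and Hölder potentials.

### The idea and its sources

Suppose $N$ ergodic maximal measures charge the same small piece of a Pesin block, over the same fibres. Follow an orbit. At each visit to a suitable subset $B$ of that piece, jump to a fresh random point of $B$ in the same fibre. The resulting pseudo-orbit is shadowed by a true orbit.

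Each jump gains entropy $\log N$, because it chooses one of the $N$ measures afresh. The only information we risk losing in passing to the true orbit is the set of jump times, and its cost per jump is bounded independently of $N$. So $N$ is bounded. This crude estimate of the loss replaces the finite-to-one property of Sarig's coding.

Several ingredients have precedents.

- Gaining entropy by splicing orbits of different measures is the idea of [PQS].
- The random jumps are a form of the Markov approximation behind Parry's uniqueness theorem [Pa].
- Generators adapted to return times appear in Mañé [M].
- Lemma 2 is a fibrewise version of Katok's shadowing lemma ([K]; see also [ACW, §8]), proved by the usual Green's function method [Pl].
- The closest argument in spirit is [LT], which also compares two entropy bounds for labels of returns and separates measures by Birkhoff averages. Its labels come from the two-dimensional rectangles of Climenhaga, Luzzatto and Pesin. Ours come directly from uniqueness of shadowing.

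## 2. Conventions and standard facts

We work in the setting of Theorem 1. For $z,z'\in X$ in the same fibre, $d(z,z')$ is their distance in $M$. For points in different fibres, $d(z,z')=\infty$. We write $\mu^\omega$ for the conditional measure of $\mu$ on $\{\omega\}\times M$.

We say that a random variable $U$ *determines* $V$ if, on a set of full measure, equal values of $U$ give equal values of $V$. For Borel maps between standard Borel spaces, $V$ is then almost surely a Borel function of $U$.

### Entropy

See [D] for this material. Let $S$ be an invertible measure-preserving map of a standard probability space, with a factor map $\omega$ onto $(\Omega,\mathbb P,\theta)$. For a finite-valued random variable $\xi$, set
$$h(S,\xi):=\lim_n\tfrac1nH(\xi,\dots,\xi\circ S^{n-1}\mid\omega)=H(\xi\mid\omega,\ \xi\circ S^{-1},\xi\circ S^{-2},\dots).\tag{1}$$
By definition, $h(\mu)=\sup_\xi h(\Theta,\xi)$, computed with $\mu$.

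Let $\eta$ take values in $\{0,1,2,\dots\}$. We use the Kolmogorov–Sinai inequality in two forms.

**(E1)** If $\omega$ and $(\eta\circ S^k)_{k\in\mathbb Z}$ determine $\xi$, then $h(S,\xi)\le H(\eta\mid\omega)$.

**(E2)** Let $y$ be a factor map onto $(X,\nu,\Theta)$ with base coordinate $\omega$. If $y$ and $(\eta\circ S^k)_{k\in\mathbb Z}$ determine $\xi$, then $h(S,\xi)\le h(\nu)+H(\eta\mid\omega)$.

Both follow from $h(S,\xi)\le h(S,\xi')+H(\xi\mid\xi',\omega)$. Let $\xi'$ record $\min(\eta,m)\circ S^k$ for $|k|\le m$. For (E2), let it also record the cell of $y$ in the $m$-th of an increasing, generating sequence of finite partitions of $X$. Then $h(S,\xi')$ satisfies the stated bound, and $H(\xi\mid\xi',\omega)\to0$ as $m\to\infty$.

We also need $h^*<\infty$. In Theorem A this holds because $h^*\le h_{\rm top}(\Theta)$. In general it follows from the fibrewise Ruelle inequality [KL], which bounds $h(\mu)$ by the integral of the sum of the positive fibre exponents.

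### Pesin blocks

Let $D^k_z$ be the derivative of $\Theta^k$ along the fibre at $z=(\omega,x)$. Oseledets' theorem [BP] says that the Lyapunov regular points form an invariant Borel set of full measure for every $\mu\in\mathcal M$. On this set there is an invariant Borel splitting $T_xM=\bigoplus_\lambda E_z^\lambda$ such that:

- $\frac1n\log|D^n_zv|\to\lambda$ as $n\to\pm\infty$, uniformly over unit vectors $v\in E^\lambda_z$;
- the norms of the associated projections $\Pi^\lambda$ grow subexponentially along each orbit.

Consequently, for each regular $z$ and each $\epsilon>0$,
$$\|D^k\,\Pi^\lambda_{\Theta^nz}\|\le C(z,\epsilon)\,e^{\lambda k+\epsilon|k|+3\epsilon|n|}\qquad(k,n\in\mathbb Z).$$

Put $\Pi^s=\sum_{\lambda<0}\Pi^\lambda$ and $\Pi^u=\sum_{\lambda>0}\Pi^\lambda$; either may be zero. The *Pesin block* $\Lambda_{\kappa,K}$ is the Borel set of regular points $z$ with no zero exponent such that
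$$\|D^k\,\Pi^s_{\Theta^nz}\|,\ \ \|D^{-k}\,\Pi^u_{\Theta^nz}\|\ \le\ Ke^{-3\kappa k+\alpha\kappa|n|}\qquad(k\ge0,\ n\in\mathbb Z).\tag{2}$$
By the previous estimate, the countably many blocks with $K,1/\kappa\in\mathbb N$ cover all regular points with no zero exponent.

## 3. Shadowing

Let $\Gamma\subset X$ be Borel. A *$\Gamma$-chain* is a sequence $(z_k)_{k\in\mathbb Z}$ in $X$, together with a set $J\subset\mathbb Z$ unbounded above and below, such that:

- for $k\notin J$, we have $z_k=\Theta z_{k-1}$;
- for $k\in J$, the points $z_k$ and $\Theta z_{k-1}$ lie in $\Gamma$ and in the same fibre (they may coincide).

Its *gaps* are the differences between consecutive elements of $J$. Given $\kappa>0$, put $w_k=e^{-\kappa\operatorname{dist}(k,J)}$. A point $y\in X$ *$r$-shadows* the chain if
$$d(\Theta^ky,z_k)\le r\,w_k\qquad\text{for all }k\in\mathbb Z.$$

**Definition.** $\Gamma$ is a *shadowing set* if there are $\kappa,\delta,n_0>0$ such that every $\Gamma$-chain with gaps at least $n_0$ is $2\delta$-shadowed by exactly one point, and that point $\delta$-shadows it.

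**Lemma 2.** *Every Pesin block $\Lambda_{\kappa,K}$ is a finite union of shadowing sets.*

*Proof.* Fix $n_0$ with $e^{\kappa n_0}\ge2K$, and let $\delta>0$ be small. Constants $C$ depend only on $\kappa$, $K$ and the system, not on $\delta$ or on the chain.

**The pieces.** Let $z,z'\in\Lambda_{\kappa,K}$ have nearby $M$-coordinates $x,x'$. Define linear maps $T_xM\to T_{x'}M$ by
$$U=D_x(\exp_{x'}^{-1}),\qquad I_{z,z'}=\Pi^s_{z'}\,U\,\Pi^s_z+\Pi^u_{z'}\,U\,\Pi^u_z .$$
The map $I_{z,z'}$ intertwines the projections $\Pi^s,\Pi^u$ at $z$ with those at $z'$.

The pairs $(x,\Pi_z^s)$ lie in a compact set, since $\|\Pi^s_z\|\le K$. When two such pairs coincide, $I_{z,z'}=U=\mathrm{id}$. By uniform continuity, we can split $\Lambda_{\kappa,K}$ into finitely many Borel sets $\Gamma$ such that
$$d(x,x')\le\delta^2,\qquad\|I_{z,z'}-U\|\le\delta,\qquad\|I_{z,z'}^{\pm1}\|\le2\qquad(z,z'\in\Gamma).\tag{3}$$
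Fix such a $\Gamma$, and a $\Gamma$-chain $z_k=(\omega_k,x_k)$ with gaps at least $n_0$. Note that $w_j\le e^{\kappa|k-j|}w_k$ for all $j,k$.

**The orbit equation.** The maps $f_k=\exp_{x_k}^{-1}\circ\,T_{\omega_{k-1}}\circ\exp_{x_{k-1}}$ are defined on balls of a fixed radius and have uniformly $\alpha$-Hölder derivatives. Write $f_k=L_k+g_k$, where
$$L_k=D^1_{z_{k-1}}\quad(k\notin J),\qquad L_k=I_{\Theta z_{k-1},\,z_k}\,D^1_{z_{k-1}}\quad(k\in J).$$
Each $L_k$ intertwines $\Pi^s,\Pi^u$ at $z_{k-1}$ with $\Pi^s,\Pi^u$ at $z_k$.

For $k\notin J$, both $g_k(0)$ and $Dg_k(0)$ vanish. For $k\in J$, we have $w_k=1$ and (3) applies. So for every $k$,
$$|g_k(0)|\le\delta^2w_k^{1+\alpha},\qquad \|Dg_k(v)\|\le C\delta^\alpha w_k^\alpha\quad\text{when }|v|\le2\delta w_{k-1}.\tag{4}$$

For a sequence $v=(v_k)$ with $v_k\in T_{x_k}M$, put $\|v\|=\sup_k|v_k|/w_k$. Let $r\le2\delta$. Through $\Theta^ky=(\omega_k,\exp_{x_k}v_k)$, the points $y$ that $r$-shadow the chain correspond exactly to the solutions with $\|v\|\le r$ of
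$$v_k=L_kv_{k-1}+g_k(v_{k-1})\qquad(k\in\mathbb Z).\tag{5}$$

**The Green's function.** Define
$$G_{k,j}=\begin{cases}L_k\cdots L_{j+1}\,\Pi^s_{z_j},&k\ge j,\\[2pt]-L_{k+1}^{-1}\cdots L_j^{-1}\,\Pi^u_{z_j},&k<j.\end{cases}$$
Then $G_{k,j}-L_kG_{k-1,j}$ is the identity if $k=j$, and is zero otherwise.

To bound $G_{k,j}$, cut the product at the jumps and apply (2) to each piece. We have $z_j=\Theta^nz$ for some $z\in\Gamma$ with $|n|=\operatorname{dist}(j,J)$. So the piece starting at $z_j$ contributes the constant $Kw_j^{-\alpha}$. Every further piece starts in $\Gamma$ and, together with its factor $I^{\pm1}$, contributes $2K$. There are at most $1+|k-j|/n_0$ jumps. Hence
$$\|G_{k,j}\|\le Kw_j^{-\alpha}(2K)^{1+|k-j|/n_0}e^{-3\kappa|k-j|}\le2K^2w_j^{-\alpha}e^{-2\kappa|k-j|}.\tag{6}$$
In particular, $\sum_j\|G_{k,j}\|\,w_j^{1+\alpha}\le Cw_k$.

**The contraction.** On the ball $\|v\|\le2\delta$, define
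$$(\Phi v)_k=\sum_{j\in\mathbb Z}G_{k,j}\,g_j(v_{j-1}).$$
By (4) and the last estimate, $\|\Phi0\|\le C\delta^2$ and $\operatorname{Lip}\Phi\le C\delta^\alpha$. For small $\delta$, these are at most $\delta/2$ and $1/2$ respectively. So $\Phi$ maps the ball into itself and has exactly one fixed point there. This point satisfies $\|v\|\le\delta/2+\|v\|/2$, so $\|v\|\le\delta$.

It remains to check that on the ball, (5) is equivalent to $v=\Phi v$. We have $(\Phi v)_k=L_k(\Phi v)_{k-1}+g_k(v_{k-1})$. So $v$ solves (5) if and only if the bounded sequence $u=v-\Phi v$ solves $u_k=L_ku_{k-1}$. For such a $u$,
$$u_k=G_{k,j}u_j-G_{k,j'}u_{j'}\qquad(j\le k<j').$$
Letting $j\to-\infty$ and $j'\to+\infty$ within $J$, we get $u=0$ from (6). ∎

## 4. The entropy bound

**Proposition 3.** *Assume $\mathbb P$ is non-atomic. Let $\Gamma$ be a shadowing set and let $c>0$. Let $\mu_1,\dots,\mu_N$ be distinct ergodic maximal measures with*
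$$\mathbb P\{\omega:\ \mu_i^\omega(\Gamma)>c\text{ for all }i\}>0.$$
*Then $N\le4^{1/c}$.*

*Proof.* Let $\kappa,\delta,n_0$ be the constants of $\Gamma$. Put $\mu=\frac1N\sum_i\mu_i$ and $\bar h=\frac1N\sum_ih(\mu_i)$. For integers $t\ge1$, define the distance
$$d_t(z,z')=\max_{0\le k<t}\ e^{\kappa\min(k,\,t-k)}\,d(\Theta^kz,\Theta^kz').$$

### Step 1. Choosing the set $B$

Functions of the form $\mathbf 1_F(\omega)g(x)$, with $F$ Borel and $g$ smooth, separate measures on $X$. So there is a bounded Borel map $\phi:X\to\mathbb R^p$, which is $1$-Lipschitz on fibres, whose integrals $b_i=\int\phi\,d\mu_i$ are distinct. Fix $\gamma>0$ with $|b_i-b_j|>3\gamma$ for $i\ne j$.

Let $\phi_t=\frac1t\sum_{k=0}^{t-1}\phi\circ\Theta^k$, and put $\iota(z)=i$ if $\phi_t(z)\to b_i$. By Birkhoff's theorem, $\iota=i$ holds $\mu_i$-almost everywhere. The sets
$$\Gamma_n=\{z\in\Gamma:\ \iota(z)\text{ is defined and }|\phi_t(z)-b_{\iota(z)}|\le\gamma\text{ for all }t\ge n\}$$
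increase to $\Gamma$, up to a $\mu$-null set.

If $d_t(z,z')\le\delta$, then $|\phi_t(z)-\phi_t(z')|\le\dfrac{2\delta}{t(1-e^{-\kappa})}$. We can therefore fix $n\ge n_0$ so large that
$$z,z'\in\Gamma_n,\quad t\ge n,\quad d_t(z,z')\le\delta\quad\Longrightarrow\quad\iota(z)=\iota(z'),\tag{7}$$
and that $\{\omega:\mu_i^\omega(\Gamma_n)>c\text{ for all }i\}$ has positive measure.

Since $\mathbb P$ is ergodic and non-atomic, Rokhlin's lemma gives a Borel subset $A$ of this last set with $a:=\mathbb P(A)>0$ and $A\cap\theta^kA=\varnothing$ for $0<k<n$. Put
$$B=\Gamma_n\cap(A\times M).$$
Remove from $B$ the $\mu$-null set of points that do not return to $B$ infinitely often in both time directions. Let $\tau$ be the first return time to $B$.

Then $\tau\ge n$, and every $B$-chain is a $\Gamma$-chain with gaps at least $n_0$. Also
$$\mu_i(B)\ge ca\quad\text{for all }i,\qquad H_\mu(\mathbf 1_B\mid\omega)\le a\log2.\tag{8}$$
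The second inequality holds because $\mathbf 1_B=0$ when $\omega\notin A$. By ergodicity of each $\mu_i$, $\mu$-almost every orbit visits $B$ infinitely often in both directions.

### Step 2. Labelling the excursions from $B$

For $z,z'\in B$, write $z\sim z'$ if $\tau(z)=\tau(z')$ and $d_{\tau(z)}(z,z')\le2\delta$. We claim that
$$z\sim z'\quad\Longrightarrow\quad d_{\tau(z)}(z,z')\le\delta.\tag{9}$$
To see this, take the orbit of $z$ with $J=\{k:\Theta^kz\in B\}$. Replace its terms at times $0\le k<\tau(z)$ by $\Theta^kz'$. The result is a $B$-chain, and $z$ $2\delta$-shadows it. By the definition of a shadowing set, $z$ therefore $\delta$-shadows it. This is (9).

By (9) and the triangle inequality, **$\sim$ is an equivalence relation**. Each class $[z]$ lies in one fibre.

We number the classes measurably. Let $(t_m,q_m)_{m\ge1}$ be a dense sequence in $\mathbb N\times M$. The Borel sets
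$$V_m=\{z=(\omega,x)\in B:\ \tau(z)=t_m,\ \ d_{t_m}(z,(\omega,q_m))\le\delta\}$$
cover $B$. The part of $V_m$ in any one fibre lies in a single class. Define the *label*
$$\ell(z)=0\quad(z\notin B),\qquad\ell(z)=\min\{m\ge1:\ \mu^\omega([z]\cap V_m)>0\}\quad(z=(\omega,x)\in B).$$
This function is Borel. It is finite $\mu$-almost everywhere, since $\mu^\omega(V_m)>0$ for $\mu$-almost every $(\omega,x)\in V_m$. Outside a null set, two points of $B$ in the same fibre have the same label if and only if they are equivalent.

We now estimate $H_\mu(\ell\mid\omega)$ from below and from above.

### Step 3. The lower bound

Suppose two typical points $z,z'$ lie in the same fibre and satisfy $\ell(\Theta^kz)=\ell(\Theta^kz')$ for all $k\in\mathbb Z$. They visit $B$ at the same set of times $J$, and $\Theta^jz\sim\Theta^jz'$ for every $j\in J$. So both points $2\delta$-shadow the $B$-chain $((\Theta^kz)_k,J)$. By uniqueness, $z=z'$.

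Thus $\omega$ and the sequence of labels determine the point. By (E1), $H_{\mu_i}(\ell\mid\omega)\ge h(\mu_i)$ for each $i$. Averaging over $i$ gives
$$H_\mu(\ell\mid\iota,\omega)\ge\bar h.$$

All the $\mu_i$ project to $\mathbb P$, so under $\mu$ the index $\iota$ is uniform and independent of $\omega$. On the set $B=\{\ell\ne0\}$, the pair $(\ell,\omega)$ determines $\iota$, by (9) and (7). Hence
$$H_\mu(\iota\mid\omega)=\log N,\qquad H_\mu(\iota\mid\ell,\omega)\le(1-\mu(B))\log N.$$
Expanding $H_\mu(\ell,\iota\mid\omega)$ in two ways and using (8), we obtain
$$H_\mu(\ell\mid\omega)=H_\mu(\ell\mid\iota,\omega)+H_\mu(\iota\mid\omega)-H_\mu(\iota\mid\ell,\omega)\ \ge\ \bar h+ca\log N.\tag{10}$$
This step does not require $H_\mu(\ell\mid\omega)$ to be finite.

### Step 4. The upper bound

Define a Markov chain on $X$ by the following rule.

- If $\Theta z_{k-1}\notin B$, put $z_k=\Theta z_{k-1}$.
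- If $\Theta z_{k-1}\in B$, draw $z_k$ from $\mu^{\omega'}(\,\cdot\mid B)$, where $\omega'$ is the base coordinate of $\Theta z_{k-1}$.

This rule is defined $\mu$-almost everywhere. Both $\Theta$ and the redrawing preserve $\mu$. So there is a stationary Markov chain $(z_k)_{k\in\mathbb Z}$ in which each $z_k$ has law $\mu$. Let $S$ be the shift on its paths, let $\omega$ be the base coordinate of $z_0$, and put
$$J=\{k:z_k\in B\}=\{k:\Theta z_{k-1}\in B\}.$$

The path follows the orbit of $z_0$ until that orbit enters $B$, so $J$ is almost surely nonempty. By Poincaré recurrence for $S$, it is almost surely unbounded in both directions. Thus almost every path is a $B$-chain.

Let $y$ be the point that $\delta$-shadows the path. It lies over $\omega$, and it is a Borel function of the path because its graph is Borel. Uniqueness gives $y\circ S=\Theta\circ y$. So the law $\nu$ of $y$ belongs to $\mathcal M$.

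**The pair $(y,J)$ determines $\ell(z_0)$.** If $0\notin J$, the label is $0$. If $0\in J$, let $t$ be the next element of $J$. Then $\tau(z_0)=t$ and $d_t(z_0,y)\le\delta$. So two paths with the same $(y,J)$ have equivalent points at time $0$.

Fix $m$, and put $\ell_m=\min(\ell,m)$ and $\xi=\ell_m(z_0)$. Apply (E2) with $\eta=\mathbf 1_B(z_0)$:
$$h(S,\xi)\le h(\nu)+H_\mu(\mathbf 1_B\mid\omega).$$

On the other hand, the past $(z_k)_{k<0}$ determines $\omega$ and $\mathbf 1_B(z_0)$. Given the past, either $z_0\notin B$ and $\xi=0$, or $z_0$ has law $\mu^\omega(\,\cdot\mid B)$. So (1) gives
$$h(S,\xi)\ge H(\xi\mid z_{-1},z_{-2},\dots)=H_\mu(\ell_m\mid\mathbf 1_B,\omega)\ge H_\mu(\ell_m\mid\omega)-H_\mu(\mathbf 1_B\mid\omega).$$
Combine the last two displays, let $m\to\infty$, and use (8):
$$H_\mu(\ell\mid\omega)\le h(\nu)+a\log4.\tag{11}$$

### Conclusion

From (10) and (11),
$$ca\log N\le h(\nu)-\bar h+a\log4.\tag{12}$$
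The $\mu_i$ are maximal, so $h(\nu)\le h^*=\bar h<\infty$. Dividing by $a$ gives $c\log N\le\log4$. ∎

## 5. Proof of Theorem 1

Suppose first that $\mathbb P$ is non-atomic, as it is in Theorem A. Fix a shadowing set $\Gamma$ and $c>0$.

If $\mu\in\mathcal M$ satisfies $\mu(\Gamma)\ge2c$, then $A_\mu=\{\omega:\mu^\omega(\Gamma)>c\}$ has measure at least $c$. Take any finite family of ergodic maximal measures. By Proposition 3, almost every $\omega$ lies in at most $4^{1/c}$ of the corresponding sets $A_\mu$, so $\sum_\mu\mathbb P(A_\mu)\le4^{1/c}$. Therefore
$$\#\{\mu\text{ ergodic and maximal}:\ \mu(\Gamma)\ge2c\}\le4^{1/c}/c .$$
Letting $c\to0$ along a sequence, we see that only countably many ergodic maximal measures charge $\Gamma$.

By Section 2 and Lemma 2, there is one countable family of shadowing sets such that every fibre-hyperbolic measure charges some member of it. This proves Theorem 1 for non-atomic $\mathbb P$, and hence Theorem A.

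If $\mathbb P$ has atoms, replace the base by its product with a nontrivial Bernoulli shift, with measure $\beta$, and keep the same fibre maps. The map $\mu\mapsto\mu\otimes\beta$ is injective and preserves ergodicity, fibre exponents and relative entropy.

Moreover, an invariant measure of the new system has relative entropy at most that of its projection to $X$. This is because relative entropy can be computed with finite partitions of $M$, and further conditioning does not increase entropy. So maximal measures go to maximal measures, and the non-atomic case applies. ∎

**Corollary 4** (extending [CF, Corollary B]). *In Theorem 1, suppose $\dim M=2$ and $h^*>0$. Then there are at most countably many ergodic maximal measures.*

*Proof.* Apply the fibrewise Ruelle inequality to $\Theta$ and to $\Theta^{-1}$. It shows that an ergodic $\mu$ with $h(\mu)>0$ has one positive and one negative fibre exponent. ∎

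**Theorem 5.** *In the setting of Theorem 1, let $\varphi:X\to\mathbb R$ be bounded and Borel. Suppose $|\varphi(z)-\varphi(z')|\le C_0\,d(z,z')^s$ on fibres, for some $C_0,s>0$. Then at most countably many fibre-hyperbolic ergodic measures maximise $h(\mu)+\int\varphi\,d\mu$ over $\mathcal M$.*

*Proof.* Maximality was not used in deriving (12). If the $\mu_i$ maximise the new functional, then
$$h(\nu)-\bar h\le\mathbb E\big[\varphi(z_0)-\varphi(y)\big]\le C_0\delta^s\,\mathbb E\sum_{j\in J}e^{-s\kappa|j|}\le C_1a,$$
where $C_1=C_0\delta^s\sum_{j\in\mathbb Z}e^{-s\kappa|j|}$. The last step holds because each $j$ lies in $J$ with probability $\mu(B)\le a$.

So (12) gives $c\log N\le\log4+C_1$, where $C_1$ depends only on $\varphi$ and $\Gamma$. The proof of Theorem 1 now applies with this bound in place of Proposition 3. ∎
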